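# Inductive toric arrangements of root ideals: the complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pagaria, Pismataro, Tran and Vecchi proved that the toric arrangement of an ideal in a root system of type $A$, $B$ or $C$ is inductive. We determine, in every irreducible root system, exactly which ideals give inductive or divisional toric arrangements, and we give a uniform formula for the exponents. The main tool is a structure theorem for toric arrangements with a free linear arrangement. We also construct a toric arrangement that is divisional but not inductive, answering two questions of the same authors.

## 1. Introduction

Let $\Lambda$ be a lattice of rank $\ell$ and let $T=\operatorname{Hom}(\Lambda,\mathbb R/\mathbb Z)$. A *toric arrangement* $\mathcal A$ is a finite set of hypertori, that is, cosets of connected subtori of codimension one. Its *layers* are the connected components of intersections of its members, ordered by reverse inclusion. Its characteristic polynomial is
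$$\chi_{\mathcal A}(t)=\sum_L\mu(T,L)\,t^{\dim L}.$$
For $H\in\mathcal A$, the restriction $\mathcal A^H$ consists of the components of the sets $H\cap K$ with $K\in\mathcal A\setminus H$. One has $\chi_{\mathcal A}=\chi_{\mathcal A\setminus H}-\chi_{\mathcal A^H}$.

Call $H$ *dividing* if $\chi_{\mathcal A^H}$ divides $\chi_{\mathcal A}$. Following [PPTV], empty arrangements are inductive and divisional, and a nonempty $\mathcal A$ is

- *divisional* if $\mathcal A^H$ is divisional for some dividing $H$;
- *inductive* if $\mathcal A^H$ and $\mathcal A\setminus H$ are inductive for some dividing $H$.

Inductive arrangements are divisional. For a divisional arrangement, the $\ell$ roots of $\chi_{\mathcal A}$ are nonnegative integers, called the *exponents*.

A *configuration* is a finite set $X$ of nonzero vectors of $\Lambda$, each taken up to sign. The components of their kernels in $T$ form a toric arrangement $\mathcal A(X)$, with characteristic polynomial $\chi_X$. Their kernels in $\operatorname{Hom}(\Lambda,\mathbb C)$ form a hyperplane arrangement $\mathcal H(X)$.

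Let $\Phi$ be an irreducible reduced crystallographic root system. An *ideal* is a lower set $I$ of the root poset $\Phi^+$. As in [PPTV], we regard $I$ as a configuration in the root lattice $Q$.

### Known results

The linear arrangement $\mathcal H(I)$ is free, and its exponents are the dual partition of the height distribution of $I$ [ABCHT]. It is even inductively free [CRS]. Hultman [Hu] determined when it is supersolvable.

On the toric side, Tran [Tr] computed $\chi_I$ in the classical types. The best previous result on inductiveness that I know of is [PPTV, Theorem 1.4]: *$\mathcal A(I)$ is inductive for every ideal in types $A$, $B$ and $C$.* That paper also proves that strictly supersolvable arrangements, in the sense of Bibby and Delucchi [BD], are inductive. It leaves open whether some abelian (for example, toric) arrangement is divisional but not inductive.

### New results

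Call $I$ *obstructed* in each of the following cases.

- **(D)** $\Phi$ has type $D_n$ ($n\ge4$) or $E_n$, and $I$ contains the three roots $c+a_i+a_j$ with $i<j$. Here $c$ is the simple root at the branch node and $a_1,a_2,a_3$ are its neighbours.
- **(F)** $\Phi=F_4$ and $I$ contains all three roots of height $4$.
- **(G)** $\Phi=G_2$ and $I$ contains the root of height $4$.

For $\beta\in\Phi^+$ put
$$h(\beta)=1+\#\bigl\{\{\gamma,\gamma'\}\subseteq\Phi^+:\gamma+\gamma'=\beta\bigr\}.$$

**Theorem A.** *For an ideal $I$ in any irreducible root system, the following are equivalent.*

1. *$\mathcal A(I)$ is inductive.*
2. *$\mathcal A(I)$ is divisional.*
3. *$I$ is not obstructed.*
4. *$\mathcal H(I)$ is supersolvable, and $I$ is not one of the two ideals in* (G).

*When these hold, for every $k\geq1$ the number of exponents that are at least $k$ equals $\#\{\beta\in I:h(\beta)=k\}$. In cases* (F) *and* (G)*, $\chi_I$ has a non-real root.*

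The equivalence of (3) and (4) is Hultman's theorem that $\mathcal H(I)$ fails to be supersolvable exactly in cases (D) and (F).

Case (D) cannot be settled by showing that $\chi_I$ does not factor. For the full system $D_n$, the polynomial $\chi_{\Phi^+}$ is the even constituent computed in [KTT, §3]:
$$(t-2)(t-4)\cdots(t-2n+4)\Bigl((t-n+1)^2-\tbinom{n-1}{2}\Bigr).$$
All its roots are integers whenever $\binom{n-1}2$ is a square, which happens for infinitely many $n$, including $10$ and $51$. This corrects the assertion in [PPTV, §7] that only types $A,B,C$ factor. By Theorem A, these arrangements are nevertheless not divisional.

We treat (D) with a general theorem. Call $X$ *$k$-saturated* if every linearly independent subset of size at most $k$ extends to a basis of $\Lambda$. Call it *unimodular* if this holds for all $k$. Call it *chordal* if
$$X=\{x_i-x_j:ij\in\Gamma\}$$
for an affine basis $x_0,\dots,x_\ell$ of $\Lambda$ and a chordal graph $\Gamma$ on $\{0,\dots,\ell\}$. Chordal configurations are unimodular.

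**Theorem B.** *Suppose that $X$ is $3$-saturated and $\mathcal H(X)$ is free. Then the following are equivalent: $\mathcal A(X)$ is divisional; $\mathcal A(X)$ is inductive; $\mathcal A(X)$ is strictly supersolvable; $X$ is chordal.*

This is a converse to [PPTV, Theorem 1.3] for a class that includes all subsets of simply laced root systems with a free linear arrangement. Freeness for regular matroids, which covers the unimodular case, is studied in [Reg]. In Theorem B, unimodularity is a conclusion.

**Theorem C.** *There is an arrangement of $55$ circles in a two-dimensional torus that is divisional but not inductive. Its poset of layers is not a lattice.*

This answers the questions in Remarks 4.7 and 5.13 of [PPTV]. No proof below uses a computer.

## 2. Preliminaries

A *flat* of $X$ is the intersection of $X$ with a linear subspace. Write the characteristic polynomial of $\mathcal H(X)$ as $\chi^0_X(t)=\sum_k(-1)^kb_k(X)t^{\ell-k}$.

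The layers through $0$ form a lower set isomorphic to the lattice of flats. Every interval $[T,L]$ is a geometric lattice, so $\mu(T,L)$ is nonzero with sign $(-1)^{\operatorname{codim}L}$. Hence
$$\chi_X(t)=\sum_k(-1)^k\bigl(b_k(X)+N_k(X)\bigr)t^{\ell-k},\qquad N_k(X)=\sum_{\operatorname{codim}L=k,\ 0\notin L}|\mu(T,L)|.\tag{1}$$
The layers of codimension $k$ are the components of the common kernels of $k$ independent elements of $X$. Such a kernel is connected exactly when these elements extend to a basis. So $X$ is $k$-saturated if and only if $N_1(X)=\dots=N_k(X)=0$.

Deletion and restriction give the **addition rule**. Suppose $\mathcal A^H$ is inductive with exponents $E$, and $\mathcal A\setminus H$ is inductive with exponents $E\cup\{e\}$. Then $\mathcal A$ is inductive with exponents $E\cup\{e+1\}$.

**Lemma 1** (cf. [PPTV, Lemma 4.5]). *Let $\mathcal A_0$ be an inductive arrangement in $T_0$ with exponents $E$. Let $g_1,\dots,g_k:T_0\to\mathbb R/\mathbb Z$ be distinct maps, each a character plus a constant. Suppose that for $i\ne j$ all components of $\{g_i=g_j\}$ belong to $\mathcal A_0$. Then the hypertori $H\times\mathbb R/\mathbb Z$ with $H\in\mathcal A_0$, together with the graphs of the $g_i$, form an inductive arrangement with exponents $E\cup\{k\}$.*

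*Proof.* The case $k=0$ is clear. Add the graphs one at a time. Each restriction is a copy of $\mathcal A_0$, so the addition rule applies. ∎

We use the following standard facts about freeness [OT, Zi].

- Localizations of free arrangements are free. The exponents of a free arrangement are the roots of its characteristic polynomial (Terao).
- If an arrangement is free with exponents $(1,e_1,\dots,e_{\ell-1})$, then its multirestriction to any of its hyperplanes is free with exponents $(e_1,\dots,e_{\ell-1})$ (Ziegler).
- Consider a multiarrangement in dimension $r$ with linear forms $u$ and multiplicities $m(u)$. Then $r$ logarithmic derivations form a basis if and only if their determinant is a nonzero constant times $\prod u^{m(u)}$ (Saito's criterion).

**Lemma 2.** *Let $X\subset\Lambda$ be chordal, and let $y_1,\dots,y_k\in\Lambda$ satisfy $y_i-y_j\in\pm X$ for $i\neq j$.*

1. *The affine basis defining $X$ can be chosen so that the $y_i$ are the vertices of a clique.*
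2. *The configuration $X\cup\{\gamma+y_1,\dots,\gamma+y_k\}$ in $\Lambda\oplus\mathbb Z\gamma$ is chordal.*

*Proof.* View the vectors $y_i-y_1$, $i>1$, as directed edges. The difference of any two is an edge, so any two share a head or share a tail. Hence they all share a head or all share a tail. Negating and translating the affine basis as necessary gives (1). For (2), adjoin the simplicial vertex $-\gamma$. ∎

## 3. Proof of Theorem B

If $X$ is chordal, its poset of layers is the lattice of flats of a chordal graph. This lattice is supersolvable [St], hence strictly supersolvable [BD]. Strictly supersolvable implies inductive, and inductive implies divisional [PPTV].

It remains to show that if $\mathcal A(X)$ is divisional then $X$ is chordal. We use induction on the rank of $X$, the cases of rank at most $1$ being clear.

Choose $\alpha\in X$ such that $\ker\alpha$ is dividing and the restriction to it is divisional. This restriction is $\mathcal A(\bar X)$, where $\bar X$ is the image of $X\setminus\{\alpha\}$ in $\Lambda/\mathbb Z\alpha$. The configuration $\bar X$ is $2$-saturated. Thus
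$$\chi_X=(t-d)\chi_{\bar X},\qquad d=|X|-|\bar X|.$$
Put $r_k(X)=b_k(X)-b_k(\bar X)-d\,b_{k-1}(\bar X)$. Then $r_1(X)=0$ by the definition of $d$, and (1) gives
$$r_2(X)=0,\qquad r_3(X)=N_3(\bar X)\ge0.\tag{2}$$

We will show that $\bar X$ again satisfies the hypotheses of the theorem. The use of $b_2$ together with multirestrictions is inspired by Abe's division theorem [Ab].

### Step 1. The meaning of $r_2=0$

By $2$-saturation, two lifts to $\pm X$ of the same vector of $\pm\bar X$ differ by $\pm\alpha$. So each element of $\bar X$ has one or two lifts, and we call it *single* or *double* accordingly. There are $d-1$ doubles, say $u_1,\dots,u_{d-1}$.

In a $2$-saturated configuration, a flat of rank two either has two elements or is a *triangle* $\{u,v,w\}$ with $u+v+w=0$ for suitable signs. Therefore $b_2(X)$ is $\binom{|X|}2$ minus the number of triangles, and likewise for $\bar X$.

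Exactly $d-1$ triangles of $X$ contain $\alpha$. Every other triangle of $X$ maps onto a triangle of $\bar X$. Let $\nu(\Delta)$ be the number of triangles mapping onto $\Delta$. Then
$$r_2(X)=\binom{d-1}2-\sum_\Delta\bigl(\nu(\Delta)-1\bigr).$$

Suppose $\Delta$ contains $j=j(\Delta)$ doubles. Two members of a lifted triangle determine the third. Hence $\nu(\Delta)\le1$ if $j\le1$, and $\nu(\Delta)\le2$ if $j=2$. If $j=3$, then $\nu(\Delta)$ counts vectors in $\{0,1\}^3$ with a prescribed sum, so $\nu(\Delta)\le3$.

In all cases $\nu(\Delta)-1\le\binom j2$, with strict inequality if $j=3$. Also $\sum_\Delta\binom{j(\Delta)}2\le\binom{d-1}2$, since two elements lie in at most one triangle. So $r_2(X)=0$ is equivalent to the following two conditions.

- **(a)** Every triangle of $\bar X$ lifts to a triangle of $X$.
- **(b)** Any two doubles lie in a triangle that has two lifts and whose third member is single.

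By (b), any three doubles are linearly independent, and for $i\ne j$ exactly one of $u_i\pm u_j$ lies in $\pm\bar X$.

### Step 2. A linear functional on derivations

Let $S$ be the coordinate ring of the complex hyperplane $\ker\alpha$. Let $D$ be the module of derivations $\theta$ of $S$ such that $u\mid\theta(u)$ for all $u\in\bar X$ and $u_i^2\mid\theta(u_i)$ for all $i$. This is the module of the multirestriction. By Ziegler's theorem it has a homogeneous basis $\theta_1,\dots,\theta_{\ell-1}$.

Let $\theta_E$ be the Euler derivation. Then $\theta^*=u_1\cdots u_{d-1}\theta_E$ lies in $D$ and has degree $d$. Write
$$\theta^*=\sum_i p_i\theta_i$$
with homogeneous $p_i\in S$.

Call a nonempty set $J\subseteq\{1,\dots,d-1\}$ *coherent* if $u_i-u_j\in\pm\bar X$ for all distinct $i,j\in J$. This depends on the signs chosen for the $u_i$, which affect $\theta^*$ only by a sign. For coherent $J$, define
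$$\lambda_J(\theta)=\sum_{i\in J}\frac{g_i}{\prod_{j\in J\setminus i}(u_j-u_i)},\qquad g_i=\frac{\theta(u_i)}{u_i^2}\in S.$$

We claim that the $S$-linear map $\lambda_J$ sends $D$ into $S$. The form $u_i-u_j$ divides $\theta(u_i-u_j)=u_i^2g_i-u_j^2g_j$, so it divides $g_i-g_j$. The factors in each denominator are pairwise non-proportional, because any three doubles are independent. So all poles are simple, and the terms with a pole along a given hyperplane split into disjoint pairs $\{i,j\}$ for which that hyperplane is $u_i=u_j$. Within each pair the poles cancel, since $g_i=g_j$ on the hyperplane. This proves the claim.

Lagrange interpolation of the constant $1$ gives $\sum_{i\in J}\prod_{j\in J\setminus i}u_j/(u_j-u_i)=1$. Therefore
$$\sum_i p_i\,\lambda_J(\theta_i)=\lambda_J(\theta^*)=\prod_{k\notin J}u_k.\tag{3}$$

### Step 3. The inequality $r_3(X)\le0$

For a nonempty configuration $Z$, put $\pi_Z(s)=(1+s)^{-1}\sum_kb_k(Z)s^k$. For any $z\in Z$, the standard deconing identity [OT, §2.3] reads
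$$\sum_{Y\ni z}|\mu(Y)|\,s^{\operatorname{rk}Y}=s\,\pi_Z(s),$$
where $Y$ runs over flats of $Z$ and $\mu(Y)=\mu(\hat0,Y)$.

For a flat $Y\ni\alpha$ of $X$, let $\bar Y$ be the corresponding flat of $\bar X$ and put $d_Y=|Y|-|\bar Y|$. Then $\bar Y$ contains $d_Y-1$ doubles. Apply the deconing identity to each double of $\bar X$, and add the definition of $(1+s)\pi_{\bar X}$. This gives
$$(1+ds)\pi_{\bar X}=\sum_{Y\ni\alpha}d_Y|\mu(\bar Y)|\,s^{\operatorname{rk}Y-1}.$$
Applying the identity also to $\alpha\in X$, we obtain
$$\pi_X-(1+ds)\pi_{\bar X}=\sum_{Y\ni\alpha}\delta_Y\,s^{\operatorname{rk}Y-1},\qquad \delta_Y=|\mu(Y)|-d_Y|\mu(\bar Y)|.\tag{4}$$
The left side is $(1+s)^{-1}\sum_{k\geq1} r_k(X)s^k$. Since $r_1(X)=r_2(X)=0$, it follows that $r_3(X)$ is the sum of the $\delta_Y$ over the flats $Y\ni\alpha$ of rank $4$.

Fix such a flat $Y$, regarded as a configuration in the lattice $\Lambda\cap\operatorname{span}Y$. Its linear arrangement is free, say with exponents $(1,e_1,e_2,e_3)$. It inherits (a) and (b), so $r_1(Y)=r_2(Y)=0$. Thus (4) for $Y$ reads
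$$\prod_{i=1}^3(1+e_is)-(1+d_Ys)\pi_{\bar Y}=\delta_Ys^3.$$
Setting $s=-1/d_Y$ gives
$$\delta_Y=-\prod_{i=1}^3(d_Y-e_i).$$

Now apply Step 2 to $Y$. It gives forms $p_1,p_2,p_3$ on $\mathbb C^3$, where $p_i$ is zero or has degree $d_Y-e_i$. We claim that they have no common zero $v\ne0$.

Let $J$ index the doubles of $\bar Y$ that vanish at $v$. If $J$ is empty, then $\theta^*$ does not vanish at $v$, so some $p_i(v)\neq0$. Otherwise $|J|\le2$, since any three doubles are independent. By (b), we can then choose signs that make $J$ coherent. The right side of (3) is nonzero at $v$, so again some $p_i(v)\ne0$.

Two forms of positive degree on $\mathbb C^3$ always have a common nontrivial zero. So either some $p_i$ is a nonzero constant, or all three are nonzero of positive degree. In the first case $\delta_Y=0$, and in the second $\delta_Y<0$. Hence $r_3(X)\le0$.

### Step 4. The hypotheses pass to $\bar X$

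By (2) and Step 3, $N_3(\bar X)=0$. So $\bar X$ is $3$-saturated.

Choose signs so that $u_1-u_i\in\pm\bar X$ for all $i>1$. For distinct $i,j>1$, the vectors $u_1-u_i$, $u_1-u_j$, $u_i+u_j$ span a sublattice of index $2$ in $\mathbb Zu_1+\mathbb Zu_i+\mathbb Zu_j$. Hence $u_i+u_j\notin\pm\bar X$, and so $u_i-u_j\in\pm\bar X$.

If $d=1$, then $D$ is the derivation module of $\mathcal H(\bar X)$, which is therefore free. If $d>1$, then $J=\{1,\dots,d-1\}$ is coherent and the right side of (3) is $1$. So some $p_i$ is a nonzero constant, and $\theta^*$ belongs to a basis of $D$. Replace $\theta^*$ by $\theta_E$ in this basis. The resulting derivations are logarithmic for $\mathcal H(\bar X)$, and their determinant is a nonzero constant times $\prod_{u\in\bar X}u$. By Saito's criterion, $\mathcal H(\bar X)$ is free.

By induction, $\bar X$ is chordal.

### Step 5. $X$ is chordal

By Lemma 2(1), we may assume that $\bar x_0=0$ and $\bar x_i=u_i$ for $1\le i<d$ are the vertices of a clique in the graph of $\bar X$. A non-complete chordal graph has two non-adjacent simplicial vertices [Di]. So we can number the remaining vertices $\bar x_d,\dots,\bar x_{\ell-1}$ in such a way that the earlier neighbours of each vertex form a clique.

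Let $\Lambda_k\subseteq\Lambda$ be the preimage of $\mathbb Z\bar x_1+\dots+\mathbb Z\bar x_k$, and put $X_k=X\cap\Lambda_k$. Write the two lifts of $u_i$ as $\beta_i$ and $\beta_i-\alpha$. The triangle in (b) has two lifts, so the unique lift of $u_i-u_j$ is $\beta_i-\beta_j$. Thus $X_{d-1}$ consists of all differences of the affine basis $0,\alpha,\beta_1,\dots,\beta_{d-1}$ of $\Lambda_{d-1}$, and it is chordal.

For $k\ge d$, the set $X_k\setminus X_{k-1}$ consists of the unique lifts $f_i$ of the singles $\bar x_k-\bar x_i$, where $i$ runs over the earlier neighbours of $k$. These lifts lie in one coset, which generates $\Lambda_k/\Lambda_{k-1}$. By (a), $f_i-f_j\in\pm X_{k-1}$ for $i\ne j$. Lemma 2(2) now shows successively that each $X_k$ is chordal. Since $X_{\ell-1}=X$, the proof is complete. ∎

## 4. Obstructed ideals are not divisional

### Case (D)

Every subset of a simply laced root system is $3$-saturated in $Q$. Indeed, the roots in the span of at most three roots form a subsystem $\Psi$ conjugate to a standard parabolic subsystem. So $\mathbb Z\Psi$ is a direct summand of $Q$. All components of $\Psi$ have type $A$, so $\Psi$ is unimodular in $\mathbb Z\Psi$.

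An ideal $I$ as in (D) contains the independent roots
$$c,\quad c+a_1+a_2,\quad c+a_1+a_3,\quad c+a_2+a_3.$$
Their sum lies in $2Q$, so $I$ is not unimodular and hence not chordal. Since $\mathcal H(I)$ is free [ABCHT], Theorem B shows that $\mathcal A(I)$ is not divisional.

### Case (G)

Let $\alpha$ be the short simple root and $\beta$ the long one. Add the roots in the order
$$\alpha,\ \beta,\ \alpha+\beta,\ 2\alpha+\beta,\ 3\alpha+\beta,\ 3\alpha+2\beta.$$
The successive restrictions have $0,1,1,2,4,4$ points. So the two obstructed ideals have characteristic polynomials $t^2-5t+8$ and $t^2-6t+12$. Neither has a real root.

### Case (F)

Write $abcd$ for $a\alpha_1+b\alpha_2+c\alpha_3+d\alpha_4$, with $\alpha_1,\alpha_2$ long. The positive roots are as follows.

| Height | Roots |
|---|---|
| 1 | 1000, 0100, 0010, 0001 |
| 2 | 1100, 0110, 0011 |
| 3 | 1110, 0120, 0111 |
| 4 | 1120, 1111, 0121 |
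| 5 | 1220, 1121, 0122 |
| 6 | 1221, 1122 |
| 7 | 1231, 1222 |
| 8, 9, 10, 11 | 1232, 1242, 1342, 2342, respectively |

An obstructed ideal $I$ contains all roots of height at most $4$. Let $(1,e_1,e_2,e_3)$ be the exponents of $\mathcal H(I)$, in increasing order. Let $z_1,\dots,z_4$ be the complex roots of $\chi_I$.

**A lower bound for $\prod(z_i-4)$.** We count torsion points, as in [KTT, TY]. Let $T[q]$ be the $q$-torsion subgroup of $T$. Let $f_q(t)$ be the sum of $\mu(T,L)t^{\dim L}$ over the layers $L$ that meet $T[q]$. Each such layer contains $q^{\dim L}$ points of $T[q]$. By Möbius inversion, $f_q(q)$ counts the points of $T[q]$ outside the arrangement. In particular, $f_q(q)\ge0$.

Given a layer $L$, let $\Psi$ be the parabolic subsystem in the span of the roots vanishing on $L$. Then $L$ is a fibre of the split surjection $T\to\operatorname{Hom}(\mathbb Z\Psi,\mathbb R/\mathbb Z)$ over a zero-dimensional layer $p$ of $\mathcal A(\Psi)$. It meets $T[q]$ if and only if $qp=0$.

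The point $p$ is the image of a vertex of an alcove. So on each irreducible factor of $\Psi$, its order is $1$ or a coefficient of the highest root [Bo, VI.2]. Proper parabolic subsystems of $F_4$ have factors of types $A,B,C$. Hence $p$ has order at most $2$ if $\dim L>0$, and order at most $4$ if $\dim L=0$.

Let $\kappa$ be the sum of $\mu(T,L)$ over the zero-dimensional layers of order $3$. We have shown that $\chi_I=f_4+\kappa$ and $f_3=\chi_I^0+\kappa$. Therefore
$$\prod_{i=1}^4(z_i-4)=\chi_I(4)\ \ge\ \kappa\ \ge\ -\chi^0_I(3)=2\prod_{i=1}^3(e_i-3)=:P.\tag{5}$$

**An upper bound for $\sum(z_i-4)^2$.** Roots are primitive in $Q$, so $N_1(I)=0$. By (1),
$$\sigma:=\sum_{i=1}^4(z_i-4)^2=9+\sum_{i=1}^3(e_i-4)^2-2N_2(I).$$

Two roots of $I$ that are congruent modulo $2Q$ give a layer of codimension two that misses $0$. A subsystem of type $A_1\times A_1$, $A_2$ or $B_2$ contains at most one such pair of positive roots. So $N_2(I)$ is at least the number of these pairs.

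The pairs $\{0100,0120\}$ and $\{1100,1120\}$ give $N_2(I)\ge2$. If $e_3\ge9$, then $I$ contains the three sets of congruent roots
$$\{1000,1220,1222,1242\},\quad\{0100,0120,0122\},\quad\{1100,1120,1122\},$$
and so $N_2(I)\ge12$.

**Comparison.** Each root of height $6$ lies above two roots of height $5$, and the two together lie above all three. The root of height $8$ lies above all roots of smaller height. By the dual partition formula, the possible exponents are therefore those in the following table.

| $(e_1,e_2,e_3)$ | $\sigma\le$ | $P$ | $(e_1,e_2,e_3)$ | $\sigma\le$ | $P$ |
|---|---|---|---|---|---|
| (4,4,4) | 5 | 2 | (5,6,6) | 14 | 36 |
| (4,4,5) | 6 | 4 | (5,6,7) | 19 | 48 |
| (4,5,5) | 7 | 8 | (5,7,7) | 24 | 64 |
| (5,5,5) | 8 | 16 | (5,7,8) | 31 | 80 |
| (4,5,6) | 10 | 12 | (5,7,9) | 20 | 96 |
| (4,5,7) | 15 | 16 | (5,7,10) | 31 | 112 |
| (5,5,6) | 11 | 24 | (5,7,11) | 44 | 128 |
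| (5,5,7) | 16 | 32 | | | |

If all $z_i$ were real, then (5) and the AM–GM inequality would give $\sigma\ge4\sqrt P$. Every entry of the table violates this. So $\chi_I$ has a non-real root, and $\mathcal A(I)$ is not divisional.

## 5. Unobstructed ideals are inductive

Call an ideal *good* if its toric arrangement is inductive with the exponents stated in Theorem A. We show that every unobstructed ideal is good, by induction on the rank of $\Phi$. Rank one is clear. Note that $h$ is unchanged on passing to a standard parabolic subsystem.

**Peeling** (compare [Hu]). Let $\alpha$ be a leaf of the Dynkin diagram and put $F=\{\beta\in I:\beta\ge\alpha\}$. Suppose that $F$ is a possibly empty chain $\beta_1<\dots<\beta_k$ such that

- each $\beta_j$ has $\alpha$-coefficient $1$;
- $h(\beta_j)=j$ for each $j$;
- the difference of any two members is a root.

The positive differences then lie in $I\setminus F$, which is an ideal of the subsystem obtained by deleting $\alpha$. By Lemma 1, if $I\setminus F$ is good, so is $I$. We say that $\alpha$ can be *peeled*.

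These conditions hold if $F$ consists of sums of simple roots along initial segments of a single path starting at $\alpha$. Indeed, a sum along a path with $j$ vertices splits into two positive roots in exactly $j-1$ ways.

### Types $A$, $D$ and $E$

In type $A$, either leaf can be peeled. In types $D$ and $E$ we may assume that $c+a_1+a_2\notin I$. Let $\alpha$ be the leaf of the arm containing $a_1$. Supports of roots are connected, so no root of $I$ involves both $\alpha$ and $a_2$. Hence the roots of $I$ involving $\alpha$ are supported on the path formed by $c$ and the arms of $a_1$ and $a_3$. So $\alpha$ can be peeled.

### Types $B$, $C$ and $G_2$

Inductiveness in types $B$ and $C$ is due to [PPTV]. We give a short version of their argument, because we need the exponents.

Use the standard coordinates $\epsilon_i$, with corresponding torus coordinates $x_i$. In both types, for $i<j$,
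$$h(\epsilon_i-\epsilon_j)=j-i,\qquad h(\epsilon_i+\epsilon_j)=2n-i-j+1.$$
Also $h(\epsilon_i)=n-i+1$ in $B_n$, and $h(2\epsilon_i)=n-i+1$ in $C_n$.

**Type $B_n$.** If $\epsilon_1\notin I$, peel $\epsilon_1-\epsilon_2$. Otherwise $I$ contains all $\epsilon_i$ and all $\epsilon_i-\epsilon_j$ with $i<j$. Let $m_i$ be the number of roots $\epsilon_i\pm\epsilon_j$ in $I$ with $j>i$. Call $j$ *universal* if $\epsilon_i+\epsilon_j\in I$ for all $i\ne j$. For a set $U$ of universal indices, let $\mathcal A(I,U)$ be $\mathcal A(I)$ together with the hypertori $x_j=\frac12$ for $j\in U$.

*Claim: $\mathcal A(I,U)$ is inductive with exponents $(m_1,\dots,m_{n-1},n+|U|)$.*

This is clear for $n=1$. For $n>1$, let $I'$ be the part of $I$ not involving $\epsilon_1$.

If $U=\{1,\dots,n\}$, apply Lemma 1 to $\mathcal A(I',U\setminus\{1\})$ and the $2n$ graphs $x_1=0,\frac12,\pm x_j$.

Otherwise we may assume that $1\notin U$, because if $1$ is universal then $I=\Phi^+$ and we can permute the coordinates. Put $M=\{j>1:\epsilon_1+\epsilon_j\in I\}$. Then $U\subseteq M$, and every element of $M$ is universal for $I'$. Apply Lemma 1 to $\mathcal A(I',U)$ and the graphs
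$$x_1=0,\qquad x_1=x_j\ \ (j>1),\qquad x_1=-x_j\ \ (j\in U).$$
This gives exponents $(m_2,\dots,m_{n-1},n-1+|U|,n+|U|)$.

Now add the hypertori $x_1=-x_j$ for $j\in M\setminus U$, one at a time. The restriction to $x_1=-x_j$ is $\mathcal A(I',U\cup\{j\})$, with exponents $(m_2,\dots,m_{n-1},n+|U|)$. The addition rule thus raises $n-1+|U|$ to $n-1+|M|=m_1$. This proves the claim.

The function $h$ takes the values $1,\dots,m_i$ on the roots counted by $m_i$, and the values $1,\dots,n$ on the short roots. Taking $U=\varnothing$ shows that $I$ is good.

Taking $I=\Phi^+$ and $U=\{1,\dots,n\}$ shows also that the arrangement $\mathcal C_n$ of the vectors $2\epsilon_i$, $\epsilon_i\pm\epsilon_j$ in $\mathbb Z^n$ is inductive with exponents $(2,4,\dots,2n)$.

**Type $C_n$.** If $I\neq\Phi^+$, then $2\epsilon_1\notin I$. The roots of $I$ involving $\epsilon_1$ form an initial segment of the chain
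$$\epsilon_1-\epsilon_2<\dots<\epsilon_1-\epsilon_n<\epsilon_1+\epsilon_n<\dots<\epsilon_1+\epsilon_2.$$
So $\epsilon_1-\epsilon_2$ can be peeled. In particular, $\Phi^+\setminus\{2\epsilon_1\}$ is good, with exponents $(2,4,\dots,2n-2,n-1)$.

Dropping the first coordinate identifies $Q/\mathbb Z(2\epsilon_1)$ with $\mathbb Z^{n-1}$, and identifies the restriction to $\ker(2\epsilon_1)$ with $\mathcal C_{n-1}$. The addition rule raises the last exponent from $n-1$ to $n=h(2\epsilon_1)$. So $\Phi^+$ is good.

**Type $G_2$.** An unobstructed ideal lies in $\{\alpha,\beta,\alpha+\beta,2\alpha+\beta\}$. This set is the positive system of $B_2$, with the same lattice, order and values of $h$.

### Type $F_4$

Peeling applies in three cases.

- If $1120\notin I$, peel $\alpha_1$ along the chain $1000,1100,1110,1111$.
- If $0121\notin I$, peel $\alpha_4$ along the chain $0001,0011,0111,1111$.
- If $1111\notin I$ and $0122\notin I$, peel $\alpha_4$ along the type $C_3$ chain $0001,0011,0111,0121$.

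The remaining unobstructed ideals contain $1120$ and $0122$ but not $1111$. There are two of them: the ideal $I_1$ generated by $1120$ and $0122$, and $I_2=I_1\cup\{1220\}$.

Their $B_3$ parts have exponents $(2,3,3)$ and $(2,3,4)$. By the third case above, $I_1\setminus\{0122\}$ and $I_2\setminus\{0122\}$ are good, with exponents $(2,3,3,4)$ and $(2,3,4,4)$ respectively.

On the kernel of $0122$, use coordinates $x,y,z$ with
$$\alpha_1=z,\qquad\alpha_2=-2y,\qquad\alpha_3=y-x,\qquad\alpha_4=x.$$
The roots not involving $\alpha_1$ restrict to the arrangement $\mathcal C_2$ defined by $2x,2y,x\pm y$, which has exponents $(2,4)$. The other roots of $I_1$ restrict to the graphs
$$z=0,\qquad z=2y,\qquad z=x+y,\qquad z=2x.$$
The root $1220$ restricts to $z=2x+2y$.

Let $\mathcal C^\pm$ be $\mathcal C_2$ together with the circle $x\pm y=\frac12$. This circle meets $\mathcal C_2$ in the four points where $4x=0$. So $\mathcal C^\pm$ is inductive with exponents $(3,4)$.

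By Lemma 1, $\mathcal C_2$ and the first three graphs form an inductive arrangement with exponents $(2,3,4)$. Adding $z=2x$, on which the restriction is $\mathcal C^-$, gives exponents $(3,3,4)$. Then adding $z=2x+2y$, on which the restriction is $\mathcal C^+$, gives exponents $(3,4,4)$.

Thus the restrictions of $\mathcal A(I_1)$ and $\mathcal A(I_2)$ to the kernel of $0122$ are inductive with exponents $(3,3,4)$ and $(3,4,4)$. In both cases the addition rule raises the exponent $2$ to $3=h(0122)$. So $I_1$ and $I_2$ are good, with exponents $(3,3,3,4)$ and $(3,3,4,4)$.

This proves (3)⇒(1) and the exponent formula. The implication (1)⇒(2) is immediate, and Section 4 proves (2)⇒(3). Theorem A follows. ∎

## 6. Proof of Theorem C

The construction is a toric analogue of deleting lines from a full monomial arrangement, as in [MV].

Let $T=\{(x,y,z)\in(\mathbb R/\mathbb Z)^3:x+y+z=0\}$, and identify $G=\mathbb Z/26$ with $\frac1{26}\mathbb Z/\mathbb Z$. For subsets $U,V,W\subset G$ with $0\notin U+V+W$, let $\mathcal B(U,V,W)$ consist of the circles
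$$x=a\ \ (a\in G\setminus U),\qquad y=b\ \ (b\in G\setminus V),\qquad z=c\ \ (c\in G\setminus W).$$

Let $n$ be the number of circles. All intersection points lie in $T[26]$, and each circle contains $26$ points of $T[26]$. Each of the $26^2$ points of $T[26]$ lies on at least one circle, because $0\notin U+V+W$. A point on $m$ circles contributes $m-1$ to the constant term of the characteristic polynomial. Hence
$$\chi(t)=t^2-nt+26n-26^2=(t-26)\bigl(t-(n-26)\bigr).$$

Suppose $n>52$. A restriction has at most $26$ points, so a circle is dividing exactly when its restriction has $26$ points. For the circle $x=a$ this means $-a\notin V+W$, and similarly in the other two directions.

The set $R=\{\pm1,\pm5\}\subset\mathbb Z/13$ satisfies
$$R+R=\{0,\pm2,\pm3,\pm4,\pm6\}=(\mathbb Z/13)\setminus R.$$
Let $K\subset G$ be its preimage. Then $|K|=8$, $K=-K$ and $K+K=G\setminus K$. Put $K'=K\setminus\{1\}$. Since $1+k=14+(k+13)$, with $14\in K'$ and $K+13=K$, we also have $K'+K=G\setminus K$.

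Consider $\mathcal B=\mathcal B(K',K,K)$, with $55$ circles, and $\mathcal B_0=\mathcal B(K,K,K)$, with $54$ circles. In both, a circle is dividing if and only if its constant $a$, $b$ or $c$ lies in $K$.

So $\mathcal B_0$ has no dividing circle, and it is not inductive. The arrangement $\mathcal B$ has exactly one dividing circle, namely $x=a$ with $a=1\in G$. Every arrangement in a one-dimensional torus is divisional, so $\mathcal B$ is divisional, with exponents $(26,29)$. Deleting its only dividing circle gives $\mathcal B_0$, so $\mathcal B$ is not inductive.

Two parallel circles have no common upper bound, so the poset of layers of $\mathcal B$ is not a lattice. An arrangement is inductive or divisional exactly when its poset of layers is [PPTV, Theorem 5.11]. So this poset is also divisional but not inductive. ∎
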